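# A universal quarter-power law for the energy cost of spatial accuracy in reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Cells position protein clusters and stripes by combining diffusion with driven chemical reactions. For a three-state Turing model, Zhang, Zhang, Ouyang and Tu found that the positional error falls as dissipation rises, and they asked whether a mechanism-independent relation exists. We derive such a relation for networks of interconverting, diffusing molecules. For a pattern read at least a distance $\ell$ from the walls, the error $\sigma$ obeys $\sigma^4N\dot W_*\ge \ell^2D_h/\pi^2$. Here $N$ is the molecule number, $D_h$ is the harmonic mean diffusion constant, and $\dot W_*$ is a weighted dissipation rate plus an explicit equilibrium term. The inequality is exact at every $N$ and every driving strength. It covers both Turing patterns and gradients made at a wall. For mass-action kinetics in the linear noise approximation, only the energy spent between the readout and the walls counts. We also prove that a bimolecular network attains the bound up to a logarithm, so the exponent in $\sigma\gtrsim\dot W_*^{-1/4}$ is optimal.

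## I. Introduction

Spatial order in living matter can arise from a reaction-diffusion instability [1] or from a gradient anchored at a boundary [2]. Both mechanisms consume free energy, and both are noisy when molecules are few. It is therefore natural to ask how much accuracy a given power can buy.

Zhang et al. [3] studied this question in a reversible version of the Murray–Sourjik model [4]. From a phase equation they obtained

$$\sigma\simeq\frac{\sigma_{\min}}{1-c_1e^{-\Delta W}},\tag{1}$$

where $\Delta W$ is the energy per reaction cycle in excess of its value at onset. The coefficient $c_1$ is fitted, and the plateau $\sigma_{\min}$ depends on the model. Rana and Barato [5] found a non-monotonic dependence in another model, and separate trade-offs were obtained for particular gradient models [6,7]. Whether one relation governs all these mechanisms was left open in Ref. [3].

Later general results constrain other quantities. The chemical driving force limits the contrast of a pattern [8], and dissipation limits how fast a pattern can change [9]. Romeo et al. [10] bound the positional information of systems with short-range correlations, without reference to energy. Closest to our problem, Luo, Chen and Cao [11] show that a weakly noisy wave of speed $c$ has a positional diffusion constant of at least $c^2/\dot W_{\rm prop}$, where $\dot W_{\rm prop}$ is the cost of propagation. This places no constraint on a pattern at rest.

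In this paper we bound the error of a stationary pattern in a general network and determine the optimal exponent. Two ideas are borrowed. One is to probe positional order with a smooth displacement field, as Mermin did for equilibrium crystals [12]. The other is that the response to a change in reaction barriers is controlled by dissipation [13,14]. We combine them to bound the error of a single snapshot, and then construct a network that nearly saturates the bound.

## II. Model and Analysis

### A. A general reaction-diffusion model

We consider $N$ molecules in $[0,L]$ with reflecting walls. Molecule $k$ has a position $x_k$ and a form $s_k\in\{1,\dots,M\}$. Form $X_i$ has diffusion constant $D_i>0$.

Reactions change forms and leave positions unchanged. A reaction channel $e$ connects two assignments $s,s'$ of forms to molecules, with forward and backward rates

$$k_e^+g_e(\mathbf x),\qquad k_e^-g_e(\mathbf x).$$

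The positive constants $k_e^\pm$ carry the chemical driving. The kernel $g_e$ says how close the reactants must be. We take it to be a product of smooth positive factors $\gamma(z)$, where $z$ is the separation of two molecules, or of a molecule and a wall. Each factor satisfies

$$|z\gamma'(z)|\le\mu\,\gamma(z)\tag{2}$$

for some exponent $\mu$. Let $m$ be the largest sum of these exponents in any channel.

An example is $\gamma\propto(1+z^2/r^2)^{-\mu/2}$, with any $\mu>1$ and an arbitrarily small radius $r$. A short-range reaction among $n$ molecules needs $n-1$ such factors, so $m$ can be any number above $n-1$. Factors involving a wall describe activation at a cell pole, which produces a morphogen gradient.

We work in one connected class of assignments $s$. There is then a unique steady state $p_s(\mathbf x)>0$, approached exponentially fast. Its averages are written $\langle\cdot\rangle$. Let $u_i(x)$ be the mean concentration of $X_i$ and $N_i=\int u_i\,dx$. The arithmetic and harmonic mean diffusion constants are

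$$D_a=\frac1N\sum_iN_iD_i,\qquad \frac1{D_h}=\frac1N\sum_i\frac{N_i}{D_i}.$$

### B. Dissipation and positional error

The fluxes of channel $e$ are $J_e^+=k_e^+g_ep_s$ and $J_e^-=k_e^-g_ep_{s'}$. Put $J_e=J_e^+-J_e^-$. In units of $k_BT$, the dissipation rate $\dot W=\dot W_{\rm diff}+\dot W_{\rm chem}$ has the usual two parts [3,15]:

$$\dot W_{\rm diff}=\Big\langle\sum_kD_{s_k}(\partial_k\ln p)^2\Big\rangle,\qquad 
\dot W_{\rm chem}=\sum_e\int J_e\ln\frac{J_e^+}{J_e^-}\,d\mathbf x .$$

Their sum equals the power drawn from the fuel:

$$\dot W=\sum_e\ln\frac{k_e^+}{k_e^-}\int J_e\,d\mathbf x.\tag{3}$$

A *readout* $O$ is any Lipschitz function of the positions and forms of the molecules inside the window $[\ell,L-\ell]$. Its gain $G=\langle\sum_k\partial_kO\rangle$ is its mean response to a rigid shift of the pattern. When $G\neq0$, its positional error is

$$\sigma=\frac{\sqrt{\operatorname{Var}O}}{|G|}.$$

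If $O$ is the position of a stripe that stays in the window, then $G=1$ and $\sigma$ is the standard deviation used in Ref. [3]. If $O$ is a smoothed local concentration, $\sigma$ is its noise divided by its slope, as for morphogens [16]. We write $\sigma_T$ for the error when $O$ is averaged over a time $T$.

## III. Results

### A. The universal error-energy relation

Define

$$\dot W_*=\dot W_{\rm diff}+\frac{m^2}{4}\dot W_{\rm chem}+\dot W_0,\qquad 
\dot W_0=\frac{\pi^2ND_a}{16\,\ell L}.\tag{4}$$

The term $\dot W_0$ accounts for the information obtained at equilibrium by counting molecules.

**Result 1.** *For every network of Sec. II, every $N$ and every readout,*

$$\boxed{\;\sigma^2\ \ge\ \frac{\ell}{\pi}\sqrt{\frac{D_h}{N\dot W_*}}\;}\tag{5}$$

*and*

$$\lim_{T\to\infty}T\sigma_T^2\ \ge\ \frac{2\ell^2}{\pi^2\dot W_*}.\tag{6}$$

The proof is in Sec. S1 of the Supplementary Information. Its idea is to shift the contents of the window while keeping the walls fixed, and to follow the relaxation of this deformation.

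Two quantities control the relaxation. The first is the drag $A\le N/D_h$ of the displaced molecules. The second, $B$, measures how strongly the dynamics can push them back. A rigid shift does not alter the bulk dynamics, so only the strained regions contribute to $B$. Strain changes the forward and backward rates of a reaction by the same factor, so it acts only through net fluxes. These are bounded by the dissipation, and one finds $B\le\pi^2\dot W_*/\ell^2$. An exact identity for the variance then gives $\sigma^2\ge(AB)^{-1/2}$.

With the dimensionless power $\Omega=\dot W_*\ell^2/(ND_h)$, Eq. (5) reads

$$\sigma^2\ge\frac{\ell^2}{\pi N}\,\Omega^{-1/2}.\tag{7}$$

Dissipation can thus beat the counting limit $\ell^2/N$, but only slowly. At fixed $N$, $\ell$ and $D_h$, halving the smallest allowed error requires sixteen times more $\dot W_*$.

Equation (6) is a response uncertainty relation of the type in Refs. [13,14], applied to a spatial deformation. The snapshot bound (5) is our main result. Simply treating $\dot W_{\rm diff}$ as a Fisher information would give a bound of order $D_h/(N\dot W_*)$, which is weaker by a factor of order $N\sqrt\Omega$.

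### B. Only dissipation outside the window counts in mass-action systems

Reference [3] uses point reactions with mass-action kinetics. Let reaction $r$ have $n_r$ molecules on each side, flux densities $j_r^\pm(x)$, and net flux $j_r=j_r^+-j_r^-$. The dissipation densities are

$$\dot w_r=j_r\ln(j_r^+/j_r^-),\qquad \dot w_{\rm diff}=\sum_iD_iu_i'^2/u_i .$$

**Result 2.** *Let $u$ be a smooth positive steady pattern that is linearly stable against perturbations respecting the conservation laws. In the linear noise approximation, Eqs. (5) and (6) hold for every linear readout of the window, with*

$$\dot W_*=\dot W_0+\int_{[0,\ell]\cup[L-\ell,L]}\Big[\dot w_{\rm diff}+\sum_r\frac{(n_r-1)^2}{4}\dot w_r\Big]dx.\tag{8}$$

*Each $\dot w_r$ may be replaced by $2|j_r|$.*

The proof is in Sec. S2. Energy spent inside the window does not appear in Eq. (8), and neither does the chemical dissipation of first-order reactions.

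The model of Ref. [3] has $n_r\le3$. Its peak position therefore obeys

$$\sigma^4N(\dot W+\dot W_0)\ge\frac{\ell^2D_h}{\pi^2},\tag{9}$$

with no adjustable parameter. The version with $2|j_r|$ contains no factor that grows with the driving force. It bounds the plateau $\sigma_{\min}$ of Eq. (1) from below in terms of the limiting fluxes and profiles.

### C. The quarter-power law is optimal

Consider a slow marker $X_2$ at position $x$ and a fast messenger at position $y$. The messenger is either inactive ($X_3$) or active ($X_1$). The reactions are

$$X_3\rightleftharpoons X_1,\qquad X_1(y)+X_2(x)\rightleftharpoons X_2(y)+X_3(x).\tag{10}$$

The second reaction has a short range $w\ll L$ and passes the role of marker to the messenger.

The messenger is more often activated on the longer side of the marker. The marker therefore takes steps of size $w$ with a bias toward the center, like an Ehrenfest urn, and its variance is of order $wL$. Its own diffusion does no further harm if the stepping rate is of order $D_2/w^2$. This suggests $\sigma^4\dot W\sim L^2D_2$, and Sec. S3 proves it up to a logarithm.

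**Result 3.** *There is an absolute constant $C$ with the following property. For every even $N$ there is a family of networks of Sec. II, with $m=6$ and $\ell=L/4$, along which $\Omega\to\infty$, $\dot W/\dot W_0\to\infty$, and a readout achieves*

$$\sigma^2\le C\,\frac{\ell^2}{N}\Big(\frac{\ln\Omega}{\Omega}\Big)^{1/2}.\tag{11}$$

Equations (7) and (11) determine the best possible error in this class up to a constant times $(\ln\Omega)^{1/4}$. In particular, the error has no universal plateau.

### D. The three-state model of the Muk system

The same scaling appears in the network of Refs. [3,4], which was proposed for MukBEF clusters in *E. coli*. This subsection is a leading-order asymptotic calculation, not a proof, and Results 1–3 do not depend on it.

Let the following cycle dominate:

$$X_1+2X_2\xrightarrow{\tilde k_{12}}3X_2,\qquad X_2\xrightarrow{k_{23}}X_3,\qquad X_3\xrightarrow{k_{31}}X_1 .$$

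Take $D_1=D_3=D$ and define

$$w=\sqrt{D_2/k_{23}},\qquad \Lambda=\sqrt{D/k_{31}},\qquad \eta=\tilde k_{12}N^2/(6D).$$

Suppose that $\Lambda\sim L$, $k_{23}\ll k_{31}$, $w/L\ll\eta\ll1$, and that the pattern is a single stable spike. Then (Sec. S4)

$$\sigma^2\simeq\frac{30}{7}\,\frac{w\,\Lambda\sinh(L/\Lambda)}{\eta N}.\tag{12}$$

Here $\dot W\simeq k_{23}NW$, where $W$ is the energy per cycle. Raising the turnover rate $k_{23}$ at fixed $W$ thus gives $\sigma\propto\dot W^{-1/4}$ throughout this regime. Equation (1) describes the saturating benefit of more energy per cycle, whereas Eq. (12) describes the benefit of more cycles per second.

## IV. Conclusion and Discussion

For networks of interconverting molecules, the question raised in Ref. [3] has a positive answer. One inequality limits the accuracy of both Turing patterns and wall-anchored gradients, at any molecule number, and its exponent is optimal. Because it is a lower envelope, it is compatible with both the monotonic behavior in Ref. [3] and the non-monotonic behavior in Ref. [5]. It also converts a measured positional error into a minimum value of $\dot W_*$, without knowledge of the rate constants.

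Several problems remain. We have not removed the logarithm between Eqs. (7) and (11), or found the best constant. Reactions that create or destroy molecules are covered only if their precursors are included as explicit forms. Intermolecular forces and motor transport lie outside the model. It would be useful to know whether they change the exponent.

## Supplementary Information

### S1. Proof of Result 1

Write $(h,f)=\sum_s\int h_sf_s\,d\mathbf x$, $\Delta_ef=f_{s'}-f_s$ and $a_e=(J_e^++J_e^-)/2$. The weak form of minus the generator is

$$Q(h,f)=\sum_{s,k}\int D_{s_k}\partial_kh_s\,\partial_kf_s-\sum_e\int g_e\,(k_e^+h_s-k_e^-h_{s'})\,\Delta_ef .$$

Stationarity means that $Q(p,f)=0$ for all $f\in H^1$. Reflection at the walls and elliptic regularity give $p\in H^2\cap C^1$.

Choosing $f=\ln p$ gives Eq. (3). Choosing $f=\sum_k\varphi(x_k)$, with $\varphi$ arbitrary, shows that

$$\sum_iD_iu_i(x)=P\equiv ND_a/L\tag{S1}$$

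is constant in space. Expanding the products in $Q(pf,f)$ gives $\mathcal E(f)+\tfrac12Q(p,f^2)$, so

$$Q(pf,f)=\mathcal E(f)\equiv\Big\langle\sum_kD_{s_k}(\partial_kf)^2\Big\rangle+\sum_e\int a_e(\Delta_ef)^2.\tag{S2}$$

**The deformation.** Put $q=\pi/(2\ell)$. Let $\xi(x)$ equal $\sin qx$ on $[0,\ell]$, $1$ in the window, and $\sin q(L-x)$ on $[L-\ell,L]$. Then $\xi$ vanishes at the walls, $\xi'$ is Lipschitz, $|\xi'|\le q$, and $\int\xi''^2=q^4\ell$.

With $\xi_k=\xi(x_k)$, define

$$\mathcal T=\sum_k\xi_k\partial_k,\qquad v=-\sum_k\partial_k(\xi_kp)\in H^1 .$$

Integration by parts gives $(v,f)=\langle\mathcal Tf\rangle$. In particular $(v,1)=0$. Also $(v,O)=G$, because $O$ depends only on molecules where $\xi=1$. The Cauchy–Schwarz inequality gives

$$(v,f)^2\le A\,\mathcal E(f),\qquad A=\Big\langle\sum_k\frac{\xi_k^2}{D_{s_k}}\Big\rangle\le\frac N{D_h}.\tag{S3}$$

**The restoring force.** Let $f$ be smooth. We use

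$$\partial_kv=-\sum_l\partial_l(\xi_l\partial_kp)-\partial_k(\xi_k'p),\qquad \mathcal T\partial_kf=\partial_k\mathcal Tf-\xi_k'\partial_kf .$$

Integrating by parts produces no wall terms, since $\xi$ vanishes there. We obtain

$$\int\partial_kv\,\partial_kf=\int\partial_kp\,\partial_k\mathcal Tf-\int(\xi_k''p+2\xi_k'\partial_kp)\,\partial_kf,$$

$$\int g_e(k_e^+v_s-k_e^-v_{s'})\Delta_ef=\int J_e\big[\Delta_e\mathcal Tf+(\mathcal T\ln g_e)\Delta_ef\big].$$

The terms containing $\mathcal Tf$ combine into $Q(p,\mathcal Tf)=0$. Hence

$$Q(v,f)=-\Big\langle\sum_kD_{s_k}(\xi_k''+2\xi_k'\partial_k\ln p)\,\partial_kf\Big\rangle-\sum_e\int J_e(\mathcal T\ln g_e)\Delta_ef.$$

By density this holds for all $f\in H^1$. Cauchy–Schwarz now gives

$$Q(v,f)^2\le B\,\mathcal E(f),\tag{S4}$$

$$B=\Big\langle\sum_kD_{s_k}(\xi_k''+2\xi_k'\partial_k\ln p)^2\Big\rangle+\sum_e\int(\mathcal T\ln g_e)^2\frac{J_e^2}{a_e}.$$

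Expand the first square. Its cross term is $4\int\xi'\xi''(\sum_iD_iu_i)'\,dx$, which vanishes by (S1). The other two terms total at most $Pq^4\ell+4q^2\dot W_{\rm diff}$.

Every separation $z$ in a kernel satisfies $|\mathcal Tz|\le q|z|$. This includes distances to a wall, where $\xi=0$. Equation (2) therefore gives $|\mathcal T\ln g_e|\le mq$. Since the logarithmic mean is at most the arithmetic mean, $J_e^2/a_e\le J_e\ln(J_e^+/J_e^-)$. Altogether,

$$B\le4q^2\dot W_*=\pi^2\dot W_*/\ell^2.\tag{S5}$$

**The variance.** Let $f_t$ solve the backward equation with $f_0=O-\langle O\rangle$. Then $\frac{d}{dt}(h,f_t)=-Q(h,f_t)$ for $h\in H^1$, and $f_t\to0$. By (S2), $\frac d{dt}\langle f_t^2\rangle=-2\mathcal E(f_t)$, so

$$\operatorname{Var}O=2\int_0^\infty\mathcal E(f_t)\,dt.\tag{S6}$$

The function $(v,f_t)$ starts at $G$ and tends to zero. Using (S3), (S4) and (S6),

$$G^2=2\int_0^\infty(v,f_t)\,Q(v,f_t)\,dt\le2\sqrt{AB}\int_0^\infty\mathcal E(f_t)\,dt=\sqrt{AB}\,\operatorname{Var}O .$$

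With the bounds on $A$ and $B$, this is Eq. (5).

For Eq. (6), let $\bar f=\int_0^\infty f_t\,dt$, so that $Q(h,\bar f)=(h,f_0)$. Then $G^2=Q(v,\bar f)^2\le B\,\mathcal E(\bar f)$. The variance of the time average, multiplied by $T$, tends to $2\langle f_0\bar f\rangle=2\mathcal E(\bar f)$. Hence $\lim T\sigma_T^2\ge2/B$. ∎

### S2. Proof of Result 2

Let $S_r$ be the stoichiometric vector of reaction $r$, and put $a_r=(j_r^++j_r^-)/2$. Now $(h,f)=\sum_i\int h_if_i\,dx$. The linearized dynamics has the weak form

$$Q(h,f)=\sum_i\int D_ih_i'f_i'-\sum_r\int\delta j_r[h]\,S_r\!\cdot\! f,$$

where $\delta j_r[h]$ is the first variation of $j_r$ in the direction $h$. In the linear noise approximation, the noise driving $(\delta u,f)$ has intensity $2\mathcal E(f)$, where

$$\mathcal E(f)=\sum_i\int D_iu_if_i'^2+\sum_r\int a_r(S_r\!\cdot\! f)^2 .$$

Consider a readout $O=(\delta u,f_0)$, and let $f_t$ follow the adjoint linear dynamics. We may subtract a conserved quantity from $f_0$ without changing $O$. Stability then gives $f_t\to0$. Equation (S6) and the long-time value $2\mathcal E(\bar f)$ are the standard Ornstein–Uhlenbeck variance formulas. It remains to establish (S3)–(S5).

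Take $v=-(\xi u)'$. Then $(v,f)=\sum_i\int\xi u_if_i'$, which gives $(v,f_0)=G$ and (S3).

Both $j_r^+$ and $j_r^-$ are homogeneous of degree $n_r$ in $u$. Therefore

$$\delta j_r[v]=-\xi j_r'-n_r\xi'j_r=-(\xi j_r)'-(n_r-1)\xi'j_r .$$

Insert this and $v'=-(\xi u')'-(\xi'u)'$ into $Q$. Integrate by parts, and subtract the steady-state equation tested against $\xi f'$, namely

$$\sum_i\int D_iu_i'(\xi f_i')'-\sum_r\int\xi j_r\,S_r\!\cdot\! f'=0 .$$

The result is

$$Q(v,f)=-\sum_i\int D_i(\xi''u_i+2\xi'u_i')f_i'+\sum_r(n_r-1)\int\xi'j_r\,S_r\!\cdot\! f .$$

Equation (S1) still holds, because reactions conserve the molecule number. Cauchy–Schwarz thus gives (S4) with

$$B=Pq^4\ell+\int\xi'^2\Big[4\dot w_{\rm diff}+\sum_r(n_r-1)^2\frac{j_r^2}{a_r}\Big]dx .$$

Finally, $\xi'=0$ in the window and $j_r^2/a_r\le\min(\dot w_r,2|j_r|)$. This gives (S5) with $\dot W_*$ as in Eq. (8). ∎

### S3. Proof of Result 3

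**The network.** First take $N=2$, in units where $L=D_1=D_3=1$. Let $\delta$ be small and $D_2=\delta^2$. All constants in $O(\cdot)$ are absolute. Define

$$X=x-\tfrac12,\quad z=y-x,\quad \bar D=1+\delta^2,\quad \rho=\sqrt{1+z^2/\delta^2},\quad\theta(z)=\frac z{2\rho}.$$

In Eq. (10), let activation have forward rate $1$ and backward rate $\delta^4$. Let the exchange have forward rate $g$ and backward rate $\delta^4g$, where

$$g(z)=\frac{3\bar D}{\delta^2\rho^4(2\rho-1)}.$$

Direct differentiation gives $\theta'=1/(2\rho^3)$ and

$$\bar D\theta''+g\,(z-\theta)=0,\qquad \frac{3\bar D}{2\delta^2\rho^5}\le g\le\frac{3\bar D}{\delta^2\rho^5},\qquad |zg'|\le6g.\tag{S7}$$

Thus $m=6$, and the backward reactions have total rate $O(\delta^2)$.

Let $\mathbb 1_1$ and $\mathbb 1_3$ indicate the form of the messenger, and let $\mathcal L$ be the generator in the interior. For any smooth $V$, stationarity gives

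$$0=\langle\mathcal LV\rangle+\text{wall terms}.\tag{S8}$$

Each wall term is the inward derivative of $V$, integrated against the density at that wall times the diffusion constant. By (S1), these weights total $\bar D$ at each wall. Moving either molecule inward from a wall decreases $|z|$.

**Step 1: an active messenger is rarely near the marker.** Let $\chi=3-1/\rho$, so $2\le\chi\le3$. Since $\chi''=(3-2\rho^2)/(\delta^2\rho^5)$, Eq. (S7) gives

$$\bar D\chi''-g\chi\le-\frac{2\bar D}{\delta^2\rho^3}.\tag{S9}$$

Use $V=\mathbb 1_1\chi$ in (S8). The wall terms are nonpositive because $\chi$ increases with $|z|$. The active state is entered at rate at most $2$. Hence

$$\langle\mathbb 1_1\rho^{-3}\rangle\le3\delta^2.\tag{S10}$$

**Step 2: the marker is confined while the messenger is inactive.** Let

$$K(y,y')=\frac{\cosh(y_<)\cosh(1-y_>)}{\sinh1}$$

be the Neumann Green function of $1-\partial_y^2$. Define

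$$H(x,y)=\int_0^1K(y,y')\,\theta(y'-x)\,dy',\qquad b(x)=H(x,x).$$

Then $H_{yy}=H-\theta(y-x)$, and $H_y=0$ at the walls.

The functions $K$ and $\partial_yK$ are bounded. Also $|\theta|\le\delta/2$, $\int|\theta'|\le\delta$ and $\int|\theta''|\le1$. It follows that $H,H_x,H_y,H_{xy},H_{yy},b,b'$ are $O(\delta)$, while $H_{xx}$ and $b''$ are $O(1)$.

Since $\int|\theta-\frac\delta2\operatorname{sgn}z|\,dz=\delta^2$, we have

$$b=-\frac{\delta\sinh2X}{2\sinh1}+O(\delta^2),\qquad Xb\le-\frac{\delta X^2}{\sinh1}+O(\delta^2).\tag{S11}$$

Now define a corrected position,

$$F=X+\mathbb 1_1\,\theta(z)+\mathbb 1_3\,[H(x,y)-b(x)]=X+O(\delta),$$

and apply (S8) to $V=F^2$. Backward reactions contribute $O(\delta^2)$. Let $\mathcal L_0$ be the generator without them. Then

$$\mathcal L_0F^2=2F\mathcal L_0F+2F_y^2+2\delta^2F_x^2+\text{rate}\times(\text{jump of }F)^2 .$$

*Inactive messenger.* Here

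$$\mathcal L_0F=H_{yy}+\delta^2(H_{xx}-b'')+\theta-H+b=b+O(\delta^2).$$

The remaining terms of $\mathcal L_0F^2$ are $O(\delta^2)$, because $F_y$ and the jump are $O(\delta)$.

*Active messenger.* A forward reaction exchanges $x$ and $y$. By (S7),

$$\mathcal L_0F=g\,[H(y,x)-H(y,y)]=O(\delta g|z|)=O(\rho^{-3}).$$

The jump is $O(|z|)$, and both $gz^2$ and $F_y^2=\theta'^2$ are $O(\rho^{-3})$. By (S10), this state contributes $O(\delta^2)$ to $\langle\mathcal L_0F^2\rangle$.

*Walls.* With the marker at $x=0$ we have $F<0$ and $F_x>0$, so the wall term is negative. An inactive messenger at $y=0$ has $F_y=0$. An active messenger at $y=0$ has $F_y=\theta'>0$, so its term is positive only if $F>0$. In that case $x\ge1/4$ and $\theta'=O(\delta^3)$. The right wall is symmetric. The wall terms therefore total at most $O(\delta^3)$.

Equation (S8) now gives $0\le2\langle\mathbb 1_3Xb\rangle+O(\delta^2)$. With (S11),

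$$\langle\mathbb 1_3X^2\rangle=O(\delta).\tag{S12}$$

**Step 3: the marker is also confined while the messenger is active.** Let $\tau=4\delta\rho-z^2+2\delta\chi$. On $|z|\le1$ it increases with $|z|$, lies in $[0,5]$, and has $\tau'=O(1)$. From $(\delta\rho)''=1/(\delta\rho^3)$ and (S9),

$$\bar D\tau''-g\tau\le-2\bar D .$$

Use $V=\mathbb 1_1X^2\tau$ in (S8). The wall terms are nonpositive, and derivatives of $X^2$ come with the factor $D_2=\delta^2$. Thus

$$2\langle\mathbb 1_1X^2\rangle\le5\langle\mathbb 1_3X^2\rangle+O(\delta^2).$$

Together with (S12), this proves $\langle X^2\rangle=O(\delta)$. The same computation with $V=\mathbb 1_1\tau$ gives $2\langle\mathbb 1_1\rangle\le5\langle\mathbb 1_3\rangle+O(\delta^2)$, so $\langle\mathbb 1_3\rangle\ge1/4$.

**Step 4: error and cost.** Take $O=\psi(X)$, where $\psi(X)=X$ for $|X|\le1/8$, $\psi$ returns linearly to zero at $|X|=1/4$, and $\psi$ vanishes beyond. Chebyshev's inequality gives $G=1-O(\delta)$. Also $\operatorname{Var}O\le\langle X^2\rangle$. Hence $\sigma^2=O(\delta)$.

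Both reactions carry the same net flux $J=\langle\mathbb 1_3\rangle-\delta^4\langle\mathbb 1_1\rangle$, which lies in $[1/5,1]$. Equation (3) gives $\dot W=8J\ln(1/\delta)$. Moreover,

$$\dot W_0=\pi^2\bar D/4,\qquad \dot W\le\dot W_*\le9\dot W+\dot W_0,\qquad\delta^2\le D_h\le2\delta^2 .$$

Thus $\dot W/\dot W_0\to\infty$, and $\Omega$ lies between two constant multiples of $\delta^{-2}\ln(1/\delta)$. This proves Eq. (11) for $N=2$.

For even $N$, take $N/2$ copies with distinct forms that do not react with one another, and average their readouts. This divides $\sigma^2$ by $N/2$ and leaves $\Omega$ and $\dot W/\dot W_0$ unchanged. ∎

### S4. Leading-order calculation of Eq. (12)

We use standard spike asymptotics [17] and the flux-balance picture of Ref. [18]. Nearly all molecules are in form $X_2$, and $u_1$ is constant across the spike up to a relative correction $O(\eta)$. A spike at $x_p$ has

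$$u_2=\frac N{6w}\,U\!\Big(\frac{x-x_p}{w}\Big),\qquad U(\zeta)=\tfrac32\operatorname{sech}^2\tfrac\zeta2,\qquad u_1=\frac{6k_{23}w}{\tilde k_{12}N}.$$

The spike emits $X_3$ at rate $k_{23}N$, and each side returns what it receives as $X_1$. Solving $Du_3''=k_{31}u_3$ on the two sides gives the flux imbalance

$$J_R-J_L=k_{23}N\,\frac{\sinh[(L-2x_p)/\Lambda]}{\sinh(L/\Lambda)} .$$

The odd part of $u_1$ in the spike has slope $u_1'=(J_R-J_L)/2D$. Projecting the $u_2$ equation on $U'$, with $\int U^3=6\int U'^2$, gives $\dot x_p=2D_2u_1'/u_1$. The spike therefore relaxes to the center at the rate

$$\kappa=\frac{2\eta D_2}{w\Lambda\sinh(L/\Lambda)} .$$

Its diffusion constant is $\mathcal E(f)$ from Sec. S2, with $f_2=-u_2'/\int u_2'^2$ and $f_1=f_3=0$ at leading order. Using $\int UU''^2=\int UU'^2=\int U^2U'^2=36/35$,

$$\mathcal E(f)=\frac{25D_2}{6N}\Big[\int UU''^2+\frac12\int(U+U^2)U'^2\Big]=\frac{60D_2}{7N}.$$

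The ratio $\mathcal E(f)/\kappa$ is Eq. (12).
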